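\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\begin{document}
\title{A short proof of Murakami's theorems on surfaces\\
with $c_1^2=2\chi-1$ and $2$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Murakami proved that a minimal complex surface of general type with
$c_1^2=2\chi-1$ and a divisor class of order $2$ has $\chi\leq 4$.
He also described the surfaces with $\chi=4$, and showed that their
moduli space is unirational of dimension $29$.
We give a short proof of these three theorems.
A trace computation on the unramified double cover, followed by one
adjunction argument, produces a rational surface with $c_1^2=2\chi$.
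This gives the bound and the description at the same time.
The moduli space is then covered by a single irreducible family.
\end{abstract}

\section{Introduction}

For surfaces of general type close to the Noether line, torsion in the
Picard group is a strong restriction. On the line $c_1^2=2\chi-2$,
Ciliberto and Mendes Lopes \cite{CM1} showed that it forces
$\chi\leq5$. On the line $c_1^2=2\chi-1$, Murakami showed in \cite{Mu1}
that the torsion group has order at most $2$ when $\chi\geq3$, and in
\cite{Mu2} that $2$-torsion forces $\chi\leq4$. In the latter paper he
also determined the surfaces with $\chi=4$ and their moduli, and
identified them with surfaces found in \cite{CM2}.

In this paper we reprove the three main theorems of \cite{Mu2}.
Let $X$ be such a surface with $\chi\geq4$, and $Y\to X$ the unramified
double cover, with involution $\iota$. Like Murakami, who follows
Miyaoka \cite{Mi} and Reid \cite{Re}, we start from the canonical map of
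$Y$, which has degree $1$ or $2$. Most of the work lies in degree $2$.
There the proof in \cite{Mu2}, the only one known to us, separates four
types of base locus. It uses the classifications of surfaces of degrees
$n-1$, $n$, and $n+1$ in $\PP^n$, lifts the canonical map to a
resolution of the image in each case, and examines six types of weak
del Pezzo surfaces of degree $6$.

We need none of these steps, because we work with the canonical
involution $\theta$ instead of the canonical image. The fixed point
formula for $\theta$ and $\theta\iota$ yields a curve of canonical
degree $2$ on $Y$. We push this curve down to the resolution of
$Y/\theta$, and contract $(-1)$-curves until it becomes nef. It then
turns out to have disappeared, and the resulting rational surface $W$
has $K_W^2=2\chi$. Hence $\chi\leq4$, and for $\chi=4$ the surface $W$
is the required Hirzebruch surface. The case of degree $1$ is excluded
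by counting invariant quadrics. For the moduli space, one interpolation
argument in $\PP^3$ replaces the two eight-case analyses in
\cite[Section 5]{Mu2}.

Several ingredients come from earlier work. Mendes Lopes and Pardini
\cite[Section 3]{MP} apply the fixed point formula to the product of a
covering involution and a hyperelliptic involution. Our use of
adjunction on the quotient is modelled on Calabri, Ciliberto, and Mendes
Lopes \cite[Sections 3 and 4]{CCM}, where an analogue of
Lemma \ref{lm:trace} for Godeaux surfaces also appears.
Mart\'{\i} S\'anchez \cite{MS} describes surfaces with the invariants of
$Y$ according to the number of isolated fixed points of $\theta$.
Lemma \ref{lm:pencil} iii) shortens an argument from \cite{CM1} and
\cite[Section 5]{Mu2}, and the first step of Lemma \ref{lm:fixed} is
taken from \cite{Mu2}. Murakami remarks that another proof might pass
through the classification in \cite{CM2}. We use no result of
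\cite{CM1}, \cite{CM2}, \cite{MS}, or \cite{Mu2}.

Section \ref{scn:statement} contains the statements and the reduction to
degrees $1$ and $2$. Section \ref{scn:deg2} treats degree $2$; the bound
$\chi\leq4$ is established by the end of Subsection \ref{ssc:adj}.
Section \ref{scn:deg1} excludes degree $1$, and Section \ref{scn:moduli}
treats the moduli space.
\medskip

{\sc Notation and Terminology}

We work over $\mathbb{C}$, and write $\sim$ for linear equivalence.
The Hirzebruch surface of degree $d$ is $\varSigma_d$, and $\varDelta_0$
is its minimal section. A \emph{pencil} is a one-dimensional linear
system without fixed part. For double covers and their canonical
resolutions we refer to \cite[III.7 and V.22]{BPV}. A singularity of a
reduced branch curve is \emph{negligible} if the canonical resolution
meets only points of multiplicity at most $3$ over it; equivalently, the
double cover has a rational double point there. A \emph{$[3,3]$-point}
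is a triple point with an infinitely near triple point, such that after
these two blowings-up the strict transform has at most negligible
singularities over it.

We shall use the following classical facts.

\begin{itemize}
\item[(A)] A minimal surface $S$ of general type satisfies Noether's
inequality $K_S^2\geq2\chi(\OO_S)-6$, and $H^i(2K_S)=0$ for $i>0$
\cite[Chapter VII]{BPV}.

\item[(B)] A non-degenerate surface in $\PP^n$ has degree at least
$n-1$. It is birationally ruled if its degree is less than $2n-2$
\cite[Section 1]{Be}.

\item[(C)] (Castelnuovo; see \cite[Section 1]{AK} and \cite{EH}.)
If a minimal surface $S$ has birational canonical map, then
$K_S^2\geq3p_g-7$. If moreover $K_S^2=14$ and $p_g=7$, then the quadrics
through the canonical image cut out a threefold of degree $4$ in
$\PP^6$. This threefold is a rational normal scroll, possibly singular,
or the cone over the Veronese surface.

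\item[(D)] Let $g$ be an involution of a smooth projective surface $S$,
whose fixed locus consists of $k_g$ isolated points and a smooth curve
$R_g$, possibly empty. Then
\[
 \sum_i(-1)^i\,\mathrm{tr}\,\bigl(g\,|\,H^i(nK_S)\bigr)
 =\frac{k_g+(-1)^n(2n-1)K_SR_g}{4}.
\]
This is the holomorphic fixed point formula \cite[Theorem 4.6]{AS}.
An isolated point contributes $1/4$, and a component $C$ of $R_g$
contributes $(-1)^n\bigl(\chi(\OO_C(nK_S))/2+C^2/4\bigr)$.
\end{itemize}

\section{Statement of the results}\label{scn:statement}

The following are Theorems 1, 2, and 3 of \cite{Mu2}.

\begin{theorem}\label{thm:bound}
Let $X$ be a minimal surface of general type with $c_1^2=2\chi-1$.
If $\mathrm{Pic}(X)$ contains an element $\eta$ of order $2$, then
$\chi\leq4$.
\end{theorem}

\begin{theorem}\label{thm:description}
Suppose in addition that $\chi=4$. Let $Y\to X$ be the unramified double
cover defined by $\eta$, and $\iota$ its involution. Then there is a
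generically two-to-one morphism $f:Y\to\varSigma_d$, with $d=0$ or $2$,
such that

{\rm i)} $\iota$ descends to an involution of $\varSigma_d$ with exactly
four fixed points;

{\rm ii)} the branch curve $B$ of $f$ belongs to $|-4K_{\varSigma_d}|$
and contains none of these points;

{\rm iii)} $B$ has exactly two $[3,3]$-points, and its remaining
singularities are negligible.
\end{theorem}

\begin{theorem}\label{thm:moduli}
The minimal surfaces with $c_1^2=7$, $\chi=4$, and torsion group
$\mathbb{Z}/2$ form one deformation class. Their coarse moduli space is
irreducible and unirational, of dimension $29$.
\end{theorem}

Until the end of Section \ref{scn:deg1}, the pair $(X,\eta)$ satisfies
the hypotheses of Theorem \ref{thm:bound}, and we assume
$\chi=\chi(\OO_X)\geq4$. Let $\pi:Y\to X$ be the double cover defined by
$\eta$, and $\iota$ its involution. Since $\pi$ is unramified, every
$\iota$-invariant divisor on $Y$ is the pull-back of a divisor on $X$.

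\begin{lemma}\label{lm:invariants}
We have $q(X)=q(Y)=0$ and $K_Y^2=2p_g(Y)=4\chi-2$. The eigenspaces of
$\iota$ for $+1$ and $-1$ have dimensions $\chi-1$ and $\chi$ in
$H^0(K_Y)$. In $H^0(2K_Y)$ both have dimension $3\chi-1$.
\end{lemma}

\begin{proof}
Both $X$ and $Y$ satisfy $K^2<2\chi(\OO)$. If either were irregular, its
unramified covers of large degree would violate Noether's inequality.
The rest follows from (A) and the Riemann--Roch theorem, since the
eigenspaces in $H^0(nK_Y)$ are $H^0(nK_X)$ and $H^0(nK_X+\eta)$.
\end{proof}

\begin{lemma}\label{lm:pencil}
{\rm i)} No nef divisor $N$ on $X$ has $K_XN=1$.

{\rm ii)} A pencil $|F|$ on $Y$ preserved by $\iota$ has $K_YF\geq4$.

{\rm iii)} A pencil $|F|$ on $X$ has $K_XF\geq3$.
\end{lemma}

\begin{proof}
i) Otherwise $N^2$ is odd and non-negative, and the index theorem gives
$7\leq K_X^2N^2\leq1$.

ii) Some member is $\iota$-invariant, so it is $\pi^*N$ with $N$ nef and
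$K_XN>0$. Now apply i).

iii) Suppose $K_XF\leq2$. By i) and the index theorem, $K_XF=2$,
$F^2=0$, and a general $F$ is a smooth connected curve of genus $2$.
If $\pi^*F$ were disconnected, its components would move in a pencil,
because $q(Y)=0$, and this pencil would contradict ii). So $\eta|_F$ has
order $2$. Hence $|K_F+\eta|_F|$ has a single member, which is the sum
of two distinct Weierstrass points.

Since $h^0(K_X+\eta)=\chi$ and each general $F$ imposes at most one
condition, we can write $K_X+\eta\sim(\chi-1)F+G$ with $G\geq0$. Then
$K_XG=1$ and $FG=2$. Let $C$ be a component of $G$ with $FC>0$. It has
multiplicity one, because $G|_F$ is reduced. Thus
\[
 K_XC=(\chi-1)FC+GC\geq3FC+C^2\geq3FC-2-K_XC ,
\]
and so the integer $K_XC$ is at least $FC$. Summing over these
components gives $K_XG\geq FG$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:degree}
Either the canonical map $\varPhi_{K_Y}$ has degree $2$ onto a rational
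surface, or it is birational and $\chi=4$.
\end{proposition}

\begin{proof}
Write $p_g=p_g(Y)\geq7$, and let $Z$ be the canonical image. If $Z$ were
a curve, then, as $q(Y)=0$, the moving part of $|K_Y|$ would be
$|(p_g-1)F|$ for a pencil $|F|$ preserved by $\iota$. By
Lemma \ref{lm:pencil} ii) this gives $2p_g=K_Y^2\geq4(p_g-1)$, which is
false. So $Z$ is a surface, and (B) gives
$\deg\varPhi_{K_Y}\leq2p_g/(p_g-2)<3$.

If the degree is $2$, then $\deg Z\leq p_g<2(p_g-1)-2$. So $Z$ is ruled
by (B), and rational because $q(Y)=0$. If the degree is $1$, then (C)
gives $p_g\leq7$, that is, $\chi=4$.
\end{proof}

\section{The case $\deg\varPhi_{K_Y}=2$}\label{scn:deg2}

In this section $\varPhi_{K_Y}$ has degree $2$. The associated
involution $\theta$ is biregular, since $Y$ is minimal, and it commutes
with every automorphism of $Y$. It acts on $H^0(K_Y)$ by a scalar, which
is $-1$ because $Y/\theta$ is rational. In particular $\theta\neq\iota$,
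so $\tau=\theta\iota$ is a third involution. We use the notation of (D),
and put $R=R_\theta$.

\subsection{The fixed points of the canonical involution}

\begin{lemma}\label{lm:trace}
The involution $\theta$ has exactly two isolated fixed points. There is
a member $M\in|2K_Y-R|$ which passes through both, is invariant under
$\theta$ and $\iota$, and has $K_YM=2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:invariants}, the traces of $\theta$ and $\tau$ on
$H^0(K_Y)$ are $1-2\chi$ and $1$. So (D) with $n=1$ gives
\[
 K_YR=k_\theta+8\chi-8,\qquad k_\tau=K_YR_\tau+8 .
\]
By (D) with $n=2$, the traces of $1$, $\iota$, $\theta$, $\tau$ on
$H^0(2K_Y)$ are therefore
\[
 6\chi-2,\qquad 0,\qquad k_\theta+6\chi-6,\qquad K_YR_\tau+2 .
\]
Let $V_\pm\subset H^0(2K_Y)$ be the subspace on which $\theta=-1$ and
$\iota=\pm1$. Taking the trace of $(1-\theta)(1\pm\iota)$, we find
\[
 4\dim V_\pm=4-k_\theta\mp(K_YR_\tau+2).
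\]
Since $K_Y$ is nef, $4\dim V_+\leq2$. Hence
\begin{equation}\label{eq:V}
 V_+=0,\qquad k_\theta+K_YR_\tau=2,\qquad \dim V_-=2-k_\theta/2 .
\end{equation}
In particular $k_\theta$ is $0$ or $2$.

At each of its fixed points, $\theta$ acts trivially on the fiber of
$\OO_Y(2K_Y)$. So every section in $V_-$ vanishes on the fixed locus of
$\theta$. The divisor of a non-zero section is thus $R+M$, where
$M\geq0$ contains the isolated fixed points and is invariant under
$\theta$ and $\iota$. We have $K_YM=2K_Y^2-K_YR=4-k_\theta$.

If $k_\theta=0$, then $\dim V_-=2$. The divisors $M$ then descend to a
one-dimensional linear system on $X$ of canonical degree $2$, whose
moving part contradicts Lemma \ref{lm:pencil} iii). Hence $k_\theta=2$.
\end{proof}

\subsection{Adjunction on the quotient}\label{ssc:adj}

Let $p:\tilde Y\to Y$ be the blowing-up of the two isolated fixed points
of $\theta$, and $\rho:\tilde Y\to\tilde W=\tilde Y/\theta$ the quotient
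map. Then $\tilde W$ is a smooth rational surface on which $\iota$ acts.
The branch curve of $\rho$ is a smooth curve $\tilde B+A_1+A_2$. Here
$\rho^*\tilde B=2p^*R$, and the $(-2)$-curves $A_1$, $A_2$ are the images
of the exceptional curves of $p$. As $\iota$ acts freely on $Y$, it
exchanges $A_1$ and $A_2$. Put
\[
 \tilde D=2K_{\tilde W}+\tilde B,\qquad \tilde T=\rho_*p^*M .
\]
The divisor $\tilde T$ is effective and $\iota$-invariant, and it
contains $A_1$ and $A_2$. We have
\[
 \rho^*K_{\tilde W}\sim p^*(K_Y-R),\qquad
 \rho^*\tilde D\sim2p^*K_Y,\qquad \rho^*\tilde T=2p^*M .
\]
So $\tilde D$ is nef, and
\[
 \tilde T\sim2K_{\tilde W}+\tilde D,\qquad
 \tilde D^2=8\chi-4,\qquad \tilde D\tilde T=4 .
\]

Suppose that an irreducible curve $C$ has $\tilde TC<0$. Then $C^2<0$
because $\tilde T$ is effective, and $K_{\tilde W}C<0$ because
$\tilde D$ is nef. Thus $C$ is a $(-1)$-curve with $\tilde DC=0$ or $1$.
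After contracting it, the image of $\tilde D$ is still nef and that of
$\tilde T$ is still effective, so we can repeat the step. We arrive at a
birational morphism $r:\tilde W\to W$ onto a smooth surface such that
\[
 D=r_*\tilde D\qquad\text{and}\qquad T=r_*\tilde T\sim2K_W+D
\]
are both nef. Let $w_j$ be the centers of $r$, possibly infinitely near,
and $e_j$ the total transforms of their exceptional curves. Then
\begin{equation}\label{eq:DT}
 \tilde D=r^*D-\sum m_je_j,\qquad
 \tilde T=r^*T+\sum(2-m_j)e_j,\qquad m_j\in\{0,1\}.
\end{equation}
The second equality is the Zariski decomposition of $\tilde T$, so both
of its parts are $\iota$-invariant. The support of the negative part is
the whole exceptional locus of $r$. Hence $\iota$ descends to $W$.

\begin{proposition}\label{prop:W}
We have $\sum m_j=4$, $T=0$, and $K_W^2=2\chi$. Consequently $\chi=4$,
and $W=\varSigma_d$ with $d\leq2$.
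\end{proposition}

\begin{proof}
Put $m=\sum m_j$. By (\ref{eq:DT}),
\[
 D^2=8\chi-4+m\geq28,\qquad 0\leq DT=4-m .
\]
The index theorem gives $0\leq T^2\leq16/28$, so $T^2=0$. Therefore
$K_WT=(m-4)/2$ is an even integer, and $m$ is $0$ or $4$.

If $m=0$, then $\frac12\rho^*r^*T=p^*M-\rho^*\sum e_j$ is an integral,
nef, $\iota$-invariant divisor. Its image on $Y$ is $\pi^*N$ for a nef
divisor $N$ on $X$, and
\[
 K_XN=\tfrac18(\rho^*\tilde D)(\rho^*r^*T)=\tfrac14DT=1 .
\]
This contradicts Lemma \ref{lm:pencil} i).

So $m=4$ and $DT=T^2=0$. By the index theorem, the effective divisor $T$
is zero. Thus $-2K_W\sim D$ is nef, and $4K_W^2=D^2=8\chi$. A rational
surface has $K^2\leq9$, and one with $K^2=8$ is a Hirzebruch surface.
Finally $d\leq2$ because $-K_W$ is nef.
\end{proof}

\subsection{The branch curve}

Since $T=0$, the morphism $r$ contracts $A_1$ and $A_2$. So $r\circ\rho$
factors through an $\iota$-equivariant morphism $f:Y\to W$. Its branch
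curve is
\[
 B=r_*\tilde B\sim D-2K_W\sim-4K_W ,
\]
and $Y$ is the minimal resolution of the double cover branched along $B$.

\begin{lemma}\label{lm:sing}
The curve $B$ has two $[3,3]$-points, which are exchanged by $\iota$.
Its other singularities are negligible.
\end{lemma}

\begin{proof}
The curves $A_1$ and $A_2$ are disjoint $(-2)$-curves contracted by $r$.
So we can number the centers in such a way that $A_i=e_i-e_{i+2}$, where
$w_{i+2}$ lies on the exceptional curve of $w_i$ ($i=1,2$). By
(\ref{eq:DT}) we have $\tilde B=r^*B-\sum(2+m_j)e_j$. The class of
$\tilde B+A_1+A_2$ is divisible by $2$, so $m_j=1$ exactly for
$j=1,\dots,4$. Thus the strict transforms of $B$ have multiplicity $3$
at $w_1,\dots,w_4$, provided $\tilde B$ contains no exceptional curve
through these centers. We check this next.

If $w_j$ lies on the exceptional curve of $w_h$, then $m_h\geq m_j$,
because $\tilde D$ is non-negative on the strict transform of that
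curve. Hence the point of $W$ under $w_1$ is one of $w_1,\dots,w_4$, and
so it is $w_1$ or $w_2$. As $\iota$ exchanges $A_1$ and $A_2$, both $w_1$
and $w_2$ are points of $W$, and $\iota(w_1)=w_2$. The only exceptional
curves through the four centers are therefore $A_1$ and $A_2$, and these
are not in $\tilde B$.

Finally, the smooth branch curve of $\rho$ is
\[
 \tilde B+A_1+A_2=r^*B-4e_3-4e_4-2\sum_{j\neq3,4}e_j .
\]
Its image at each stage of $r$ is reduced, and so has multiplicity $2$
or $3$ at each center other than $w_3$ and $w_4$. Hence only negligible
singularities remain after blowing up $w_1,\dots,w_4$.
\end{proof}

\begin{lemma}\label{lm:fixed}
The involution $\iota$ has exactly four fixed points on $W$, and none
lies on $B$. Moreover $d\neq1$.
\end{lemma}

\begin{proof}
Suppose that $w\in B$ is fixed. By Lemma \ref{lm:sing}, the reduced
fiber $f^{-1}(w)$ is a point or the exceptional curve of a rational
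double point. In either case it has $\chi(\OO)=1$, so $\iota$ cannot act
freely on it. This is a contradiction.

A pointwise fixed curve is therefore disjoint from $B\sim-4K_W$, and can
only be $\varDelta_0\subset\varSigma_2$. But then $\iota$ preserves every
fiber of the ruling and has a second fixed point on it, which gives a
second fixed curve. So there is no fixed curve, and (D) with $n=0$ gives
four fixed points. An involution of $\varSigma_1$ descends to $\PP^2$,
where it fixes a line pointwise. Hence $d\neq1$.
\end{proof}

\section{The case $\deg\varPhi_{K_Y}=1$}\label{scn:deg1}

\begin{proposition}\label{prop:birational}
The map $\varPhi_{K_Y}$ is not birational.
\end{proposition}

\begin{proof}
Suppose that it is, so that $\chi=4$. Let $I_2$ be the kernel of
$\mathrm{Sym}^2H^0(K_Y)\to H^0(2K_Y)$. By Lemma \ref{lm:invariants}, the
eigenspaces of $\iota$ have dimensions $16$ and $12$ in the source, and
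$11$ and $11$ in the target. So in $I_2$ they have dimensions at least
$5$ and $1$. On the other hand, $I_2$ is the space of quadrics through
the $\iota$-invariant threefold $\mathcal Q$ given by (C), and this space
has dimension $6$. Hence the eigenspaces of $I_2$ have dimensions exactly
$5$ and $1$. We compare this with the determinantal equations of
$\mathcal Q$ (see \cite{EH}).

Suppose that $\mathcal Q$ is the Veronese cone. Choose coordinates
$u_1,u_2,u_3$ on $\PP^2$ in which the induced automorphism is diagonal,
with signs $\epsilon_i$. A basis of $I_2$ is given by the cofactors
$c_{ij}$, $i\leq j$, of the symmetric matrix of linear forms
corresponding to $(u_iu_j)$. The eigenvalue of $c_{ij}$ is
$\epsilon_i\epsilon_j$. So one eigenspace has dimension $0$ or $2$, a
contradiction.

Suppose that $\mathcal Q$ is a scroll. Its ruling by planes is unique,
since a general hyperplane section has degree $4$ and so is not doubly
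ruled. Choose a coordinate $t$ on the base $\PP^1$ with $\iota^*t=\pm t$.
Choose a basis $l_1,\dots,l_4$ of the linear forms vanishing on the plane
$t=\infty$, with $\iota^*l_i=\epsilon_il_i$. Then the $l_i'=tl_i$ are
linear forms, and the minors $l_il_j'-l_jl_i'$, $i<j$, are a basis of
$I_2$. Up to a common sign, their eigenvalues are $\epsilon_i\epsilon_j$.
The number of pairs with $\epsilon_i\neq\epsilon_j$ is $0$, $3$, or $4$,
again a contradiction.
\end{proof}

{\sc Proof of Theorems \ref{thm:bound} and \ref{thm:description}}.
Propositions \ref{prop:degree} and \ref{prop:W} give
Theorem \ref{thm:bound}. By Proposition \ref{prop:birational}, the
results of Section \ref{scn:deg2} apply whenever $\chi=4$. So
Proposition \ref{prop:W} and Lemmas \ref{lm:sing} and \ref{lm:fixed} give
Theorem \ref{thm:description}. \qed

\begin{remark}
The equality $V_+=0$ in (\ref{eq:V}) says that the involution of $X$
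induced by $\theta$ acts trivially on $H^0(2K_X)$. So the bicanonical map
of $X$ is not birational. By Lemma \ref{lm:pencil} iii), $X$ has no
pencil of curves of genus $2$. This recovers the result of \cite{Mu2}
that $X$ presents the non-standard case.
\end{remark}

\section{The moduli space for $\chi=4$}\label{scn:moduli}

We treat $d=0$ and $d=2$ together by mapping $\varSigma_d$ onto a
quadric. Let $\iota$ act on $\PP^3$ by $(x,y)\mapsto(x,-y)$, where
$x=(x_0,x_1)$ and $y=(y_0,y_1)$. Its fixed locus consists of two lines,
and every anti-invariant form of even degree vanishes on both.

Let $\mathcal S$ be the variety of pairs $(Q,\zeta)$ of the following
kind. The quadric $Q$ has rank at least $3$ and an invariant equation.
The subscheme $\zeta\subset Q$ has length $2$ and is supported at one
point $w$, and the line spanned by $\zeta$ does not contain $\iota(w)$.
In particular $w$ is not fixed, so it is a smooth point of $Q$.

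Let $\hat Q\to Q$ be the blowing-up of $w$ and $\iota(w)$, followed by
that of the infinitely near points given by $\zeta$ and $\iota(\zeta)$.
We define $e_1,\dots,e_4$ and $A_i=e_i-e_{i+2}$ as before, and write $H$
for the hyperplane class. In suitable local coordinates, the ideal of
$\zeta$ in $Q$ is $I=(u,v^2)$. The functions whose pull-backs vanish on
$3e_1+3e_3$ form the ideal $I^3=(u^3,u^2v^2,uv^4,v^6)$, of colength $12$.

Let $\mathcal V$ be the space of triples $(Q,\zeta,b)$, where
$(Q,\zeta)\in\mathcal S$ and $b\in H^0(Q,I^3(8))$ is invariant. For
$b\neq0$, the divisor $\hat B=\mathrm{div}(b)-3\sum e_j$ on $\hat Q$ is
effective. Let $\mathcal U\subset\mathcal V$ be the open subset where
$\hat B$ misses $A_1$, $A_2$, and the fixed points of $\iota$, and is
reduced with at most negligible singularities.

\begin{lemma}\label{lm:U}
The space $\mathcal U$ is a non-empty smooth irreducible rational variety
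of dimension $37$.
\end{lemma}

\begin{proof}
Let $J$ be the ideal of $\zeta$ in $\PP^3$. We claim that the invariant
forms of degree $3n-1$ map onto $\OO_{\PP^3}/J^n$. Choose a linear form
$l$ that vanishes on $\iota(\zeta)$ but not at $w$. Since
$J^n\supset\mathfrak m_w^{2n}$, the forms $g$ of degree $2n-1$ map onto
$\OO_{\PP^3}/J^n$. The invariant form $l^ng+\iota^*(l^ng)$ is congruent
to $l^ng$ modulo $J^n$, and $l$ is a unit at $w$. This proves the claim.

The schemes $\zeta$ range over an open subset of the projectivized
tangent bundle of $\PP^3$, a rational variety of dimension $5$. The
invariant quadratic forms have dimension $6$. So by the claim for $n=1$,
the variety $\mathcal S$ is open in the projectivization of a vector
bundle of rank $4$ over this subset. The invariant forms of degrees $8$
and $6$ have dimensions $85$ and $44$, so the invariant part of
$H^0(\OO_Q(8))$ has dimension $41$. By the claim for $n=3$, the space
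$\mathcal V$ is a vector bundle of rank $41-12=29$ over $\mathcal S$. Its
dimension is $5+3+29=37$.

To see that $\mathcal U$ is not empty, take $Q$ smooth, and take $\zeta$
spanning a line not contained in $Q$. Then the linear forms $l$ vanishing
on $\zeta$ generate $I$. The sections $b=(l\cdot\iota^*l)^3g$, with $g$
an invariant quadratic form, show that the system of curves $\hat B$ has
no base point (such products are also used in \cite[Section 5]{Mu2}).
A general $\hat B$ is thus smooth and misses the four fixed points. It
also misses $A_i$, because $\hat BA_i=0$.
\end{proof}

For $s=(Q,\zeta,b)\in\mathcal U$, consider the double cover $z^2=b$ of
$Q$, where $z$ has weight $4$, and let $Y_s$ be its minimal resolution.
The two liftings of $\iota$ are $(x,y,z)\mapsto(x,-y,\pm z)$. The one
with the plus sign has fixed points. The one with the minus sign has
none, since $b$ does not vanish at the fixed points on $Q$. We denote the
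latter by $\iota$, and put $X_s=Y_s/\iota$.

\begin{lemma}\label{lm:family}
The surfaces $X_s$, $s\in\mathcal U$, are exactly the minimal surfaces of
general type with $c_1^2=7$, $\chi=4$, and non-trivial $2$-torsion.
\end{lemma}

\begin{proof}
Let $\hat Y_s\to\hat Q$ be the double cover branched along
$\hat B+A_1+A_2\sim2L$, where $L=4H-e_1-e_2-2e_3-2e_4$. It has at most
rational double points. Since $K_{\hat Q}+L\sim2H-e_3-e_4$, it has
$K^2=12$ and $\chi(\OO)=2+L(K_{\hat Q}+L)/2=8$. The curves $E_i$ over
$A_i$ are $(-1)$-curves, and $2(K_{\hat Y_s}-E_1-E_2)$ is the pull-back of
\[
 (2H-e_1-e_3)+(2H-e_2-e_4).
\]
This divisor is nef, because $\zeta$ and $\iota(\zeta)$ are each cut out
by quadrics. So resolving the double points and contracting $E_1$ and
$E_2$ gives a minimal surface with $K^2=14$, which is $Y_s$. Hence $X_s$
has the stated properties.

Conversely, let $X$ have these properties, and apply
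Theorem \ref{thm:description}. The system $|-\frac12K_{\varSigma_d}|$
maps $\varSigma_d$ equivariantly onto a quadric $Q\subset\PP^3$ of rank
at least $3$. If $d=2$, then $B$ misses the contracted curve
$\varDelta_0$, because $B\varDelta_0=0$ and $\varDelta_0$ contains fixed
points. The fixed locus on $Q$ is finite, so the involution of $\PP^3$
fixes no plane pointwise, and it has the above form in suitable
coordinates. We may choose the equation of $Q$ and an octic form $b$
cutting out $B$ to be eigenvectors. Neither vanishes identically on the
fixed lines, so both are invariant.

Let $\zeta$ be given by a $[3,3]$-point $w$ of $B$ and its tangent
direction. Suppose that the line $\ell$ spanned by $\zeta$ contains
$\iota(w)$. Then $\ell$ is invariant and lies on $Q$. The octic $b|_\ell$
vanishes to order at least $6$ at both $w$ and $\iota(w)$, so it is zero.
This is impossible, since $\ell$ contains a fixed point. Hence
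$s=(Q,\zeta,b)$ belongs to $\mathcal U$, and $X\simeq X_s$.
\end{proof}

{\sc Proof of Theorem \ref{thm:moduli}}.
By \cite{Mu1}, a minimal surface with $c_1^2=2\chi-1$ and $\chi\geq3$ has
torsion group of order at most $2$. (This is our only use of that paper.)
So the $X_s$ are exactly the surfaces in the theorem. Let $\mathcal M$ be
their coarse moduli space \cite{Gi}, taken with its reduced structure.

The surfaces $\hat Y_s/\iota$ form a flat projective family over
$\mathcal U$, with at most rational double points and with constant
plurigenera. The relative canonical model of this family therefore has
the canonical models of the $X_s$ as its fibers. It defines a surjective
morphism $\mu:\mathcal U\to\mathcal M$. By Lemma \ref{lm:U}, the space
$\mathcal M$ is irreducible and unirational. Families of rational double
points admit simultaneous resolutions locally after a finite base change
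\cite{Ar}, and $\mathcal U$ is connected. So all the $X_s$ are
deformation equivalent.

The group $G=\mathrm{GL}_2\times\mathrm{GL}_2$ acts on the coordinates
$(x,y)$, hence on $\mathcal U$, and it preserves $\mu$. Its stabilizers
are finite: an element fixing $s$ lifts to the finite group
$\mathrm{Aut}(Y_s)$, and if it acts trivially on $Q$, it is a scalar $c$
with $c^8=1$. So all orbits have dimension $8$.

The direct image of $\OO_{Y_s}$ on $Q$ is $\OO_Q\oplus\OO_Q(-4)$, so the
morphism $Y_s\to\PP^3$ is given by a complete linear system. The pair
$(Y_s,\iota)$ and the class of this system thus determine $s$, up to the
action of $G$ and the exchanges $x\leftrightarrow y$ and
$\zeta\leftrightarrow\iota(\zeta)$. Now $X_s$ determines $(Y_s,\iota)$,
and $\mathrm{Pic}(Y_s)$ is countable because $q(Y_s)=0$. Each fiber of
$\mu$ is therefore a union of at most countably many orbits, and has
dimension $8$. Hence $\dim\mathcal M=37-8=29$. \qed

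\end{document}
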